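\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Diophantine equations with Appell polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be an Appell sequence whose generating function is meromorphic and has a zero or a pole. We find all decompositions of $P_n$ for large $n$. For generalized Bernoulli polynomials the threshold for $n$ is independent of the character. As a consequence, if $S_k(x)$ is an ordinary, alternating or character-twisted sum of $k$-th powers and $k$ is large, then an arbitrary absolutely irreducible equation
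$$F(S_k(x),y)=0$$
of degree at least $2$ in $y$ has only finitely many solutions in any number field, apart from one explicit type of exception. This remains true when $x$ runs over all algebraic numbers of degree at most $ck$ and $y$ lies in the field generated by $x$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it decomposition} of a complex polynomial $P$ is an identity $P=g\circ h$ with polynomials $g$ and $h$. We call $h$ its {\it inner factor}, and call it {\it nontrivial} if $\deg g,\deg h\geq 2$. Replacing $(g,h)$ by $(g\circ l^{-1},l\circ h)$ with $l$ linear gives an {\it equivalent} decomposition. A polynomial of degree at least $2$ without nontrivial decompositions is {\it indecomposable}. These notions go back to Ritt \cite{R22}. By the theorem of Bilu and Tichy \cite{BT00}, they govern the finiteness of the set of integer solutions of $P(x)=g(y)$.

To apply that theorem one must know the decompositions of $P$, and for power sums these have been found one family at a time. Bernoulli polynomials were decomposed in \cite{BBKPT02}, which allowed Rakaczki \cite{R04} to treat $1^k+\cdots+x^k=g(y)$. Kreso and Rakaczki \cite{KR13} did the same for Euler polynomials and alternating sums, and Kulkarni and Sury \cite{KS08} treated the partial sums of the exponential series. For a given primitive quadratic character $\chi$ of conductor $q$ and large $k$, Dilcher \cite{D86} proved a finiteness theorem for the power values of
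\begin{equation}\label{twisted}
\chi(1)1^k+\chi(2)2^k+\cdots+\chi(qx)(qx)^k;
\end{equation}
see \cite{GPPS26} for recent work on a shifted version. Kreso and Tichy \cite{KT16} suggested that a unified approach to the Bernoulli and Euler cases might come from critical values and monodromy.

All the polynomials just mentioned belong to {\it Appell sequences}, that is, sequences defined by
$$\sum_{n=0}^{\infty}P_n(x)\frac{t^n}{n!}=A(t)e^{xt}.$$
In this paper we settle the decomposition problem in large degree for every meromorphic $A$ that has a zero or a pole. We then use the result to treat rational and algebraic solutions of equations whose variables need not be separated.

Some decompositions are forced by symmetry. Suppose that $A(0)=1$, put $a=A'(0)$, and assume that $e^{-at}A(t)$ is not constant. Let $d_0$ be the largest integer such that $e^{-at}A(t)$ is a series in $t^{d_0}$. Then there is a polynomial $Q_n$ with
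\begin{equation}\label{forced}
P_n(x)=Q_n\big((x+a)^d\big),\qquad d=\gcd(n,d_0).
\end{equation}
For a polynomial $Q$, let $\sigma(Q)$ be the least number of simple zeros of $Q-b$, as $b$ runs over $\C$.

\begin{theorem}\label{APP}
Let $A$ be meromorphic in a disc $|t|<R\leq\infty$, with $A(0)=1$, and suppose that $A$ has a zero or a pole in this disc. For all sufficiently large $n$, every nontrivial decomposition of $P_n$ is equivalent to one with inner factor $(x+a)^k$, where $k\mid d$. In particular, $Q_n$ is indecomposable. Moreover,
\begin{itemize}
\item[i)] if $A$ has a pole, then $\sigma(Q_n)\geq cn$ for some $c=c(A)>0$ and all large $n$;
\item[ii)] if $A$ has infinitely many zeros, then $\sigma(Q_n)\to\infty$.
\end{itemize}
\end{theorem}

Part i) applies to the Bernoulli and Euler polynomials of any fixed positive integer order and to the partial sums of the exponential series. It also applies to power sums over an arithmetic progression with any nonzero periodic weights. Among functions meromorphic in $\C$, the theorem leaves out only the entire functions without zeros. For these it can fail, as we show at the end of Section \ref{Sec2}.

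For a primitive Dirichlet character $\chi$ of conductor $q>1$, the generalized Bernoulli polynomials are given by
$$\sum_{n=0}^{\infty}B_{n,\chi}(x)\frac{t^n}{n!}=\sum_{j=1}^{q}\frac{\chi(j)\,te^{(j+x)t}}{e^{qt}-1}.$$
The sum \eqref{twisted} equals $(B_{k+1,\chi}(qx)-B_{k+1,\chi}(0))/(k+1)$. We have $B_{n,\chi}(x)=Q_{n,\chi}(x^d)$ for a polynomial $Q_{n,\chi}$, where $d=2$ if $\chi(-1)=(-1)^n$ and $d=1$ otherwise. For this family our result is uniform.

\begin{theorem}\label{CHI}
There are absolute constants $n_0$ and $c>0$ such that, for every primitive character $\chi$ of conductor $q>1$ and every $n\geq n_0$, the polynomial $Q_{n,\chi}$ is indecomposable and $\sigma(Q_{n,\chi})\geq cn$. Every nontrivial decomposition of $B_{n,\chi}$ is equivalent to $Q_{n,\chi}\circ x^2$.
\end{theorem}

These two theorems verify the hypotheses of the next one for all large $n$. In the situation of Theorem \ref{APP}~i) or Theorem \ref{CHI} one may take $D$ proportional to $n$, and in that of Theorem \ref{APP}~ii) one may take any fixed $D$.

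\begin{theorem}\label{THM}
Let $K$ be a number field and $P(x)=Q((x+a)^d)$, where $a\in K$, $d\geq1$, and $Q\in K[x]$ is indecomposable of degree greater than $31$. Let $D$ be a positive integer with $4D<\sigma(Q)$. Let $F\in K[T,Y]$ be absolutely irreducible with $\deg_YF\geq 2$. Then
\begin{equation}\label{EQ}
F(P(x),y)=0,\qquad [K(x):K]\leq D,\quad y\in K(x),
\end{equation}
has only finitely many solutions, unless $T=Q(u)$ for some rational function $u$ on the curve $F=0$. In that case all but finitely many solutions satisfy $(x+a)^d=u(P(x),y)$ for some such $u$.
\end{theorem}

\begin{corollary}\label{COR}
Let $K,P,Q,D$ be as in Theorem \ref{THM}, and let $g\in K[y]$ with $\deg g\geq2$. Then $P(x)=g(y)$ has only finitely many solutions with $[K(x):K]\leq D$ and $y\in K(x)$, unless $g=Q\circ u$ with $u\in K[y]$. In that case all but finitely many of them satisfy $(x+a)^d=u(y)$.
\end{corollary}

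So there is a single $k_0$ beyond which these conclusions hold for the ordinary sums, the alternating sums and all the sums \eqref{twisted}, for every $K$, $F$ and $g$. For these sums $d\leq2$. The exceptional shapes of $g$ listed in \cite{R04,KR13} come from the remaining equations $x+a=u(y)$ and $(x+a)^2=u(y)$.

Our thresholds for $n$ are obtained by compactness and are not explicit, so we do not recover the results of \cite{BBKPT02,R04,KR13} in small degree. Theorem \ref{THM} is ineffective, as it rests on Vojta's extension \cite{V92} of Faltings' theorem.

The proofs start from the observation, used for instance by Dujella and Gusi\'c \cite{DG06}, that a decomposition produces many critical points with the same value. We rule this out by potential theory. The asymptotic formulas we need are of the kind introduced by Szeg\H{o} \cite{S24} and developed for Appell polynomials by Boyer and Goh \cite{BG10}. Our genus estimate uses the action of the monodromy group on sets of roots, as in \cite{GS07,KN20}. Zieve and his collaborators have announced a classification of the curves $f(x)=g(y)$ with a component of genus at most one, which we do not use.

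\section{Decomposition of Appell polynomials}\label{Sec2}

In this section and the next, $n$ runs through an infinite set of positive integers, and we pass to subsequences freely. Zeros are counted with multiplicity.

\begin{lemma}\label{NORM}
Let $p$ have degree $n$. Every nontrivial decomposition of $p$ with inner factor of degree $k$ is equivalent to one, $p=g\circ h$, such that with $b=g(0)$ we have $h^2\mid p-b$ and
\begin{equation}\label{compare}
\Big|\,|p(z)|^{k/n}-|h(z)|\,\Big|\leq 4|b|^{k/n}\qquad(z\in\C).
\end{equation}
\end{lemma}

\begin{proof}
Let $m=n/k$. We can arrange that $g$ is monic, that $g'(0)=0$, and that $b=g(0)$ is a critical value of $g$ of largest modulus. Then $h^2\mid p-b$. If $b=0$, then $g(y)=y^m$ and we are done.

Otherwise $g^{1/m}$ maps $\{|g|>|b|\}$ conformally onto $\{|w|>|b|^{1/m}\}$, with inverse $w+c_0+O(1/w)$. The values omitted by such a univalent function lie within $2|b|^{1/m}$ of $c_0$, see \cite[Chapter 1]{P75}. They include $0$ and all zeros $y_i$ of $g$, so $|y_i|\leq4|b|^{1/m}$. Since $|p|^{1/m}$ is the geometric mean of the numbers $|h-y_i|$, we get \eqref{compare}.
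\end{proof}

We recall the following facts from \cite[Theorem 4.1.9]{H83}.

\begin{proposition}\label{SUB}
Let $v_n$ be subharmonic functions on $\C$ which are locally uniformly bounded above, and bounded below at some point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along it, $\limsup_n\max_Sv_n\leq\max_Sv$ for every compact set $S$.
\end{proposition}

The next lemma is our main tool.

\begin{lemma}\label{CRIT}
Let $p_n$ be polynomials of degree $n$ with the following properties.
\begin{itemize}
\item[(A)] There are a finite set $E\not\ni0$ and an open set $U\not\ni0$ containing $\{|z|\geq1\}\setminus E$ such that $|p_n(z)|^{1/n}\to|z|$ locally uniformly in $U$. For large $n$, at most $\nu$ zeros of $p_n'$ lie outside some fixed disc.
\item[(B)] We have $\liminf|p_n(z)|^{1/n}>z$ for all real $z<1$ close to $1$.
\item[(C)] Whenever $\limsup|b_n|^{1/n}<1$, the polynomial $\gcd(p_n-b_n,p_n')$ has boundedly many zeros in some disc centred at $1$.
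\end{itemize}
Then $\liminf\sigma(p_n)/n>0$, and the inner factors of the nontrivial decompositions of the $p_n$ have bounded degree. If $h_n$ are inner factors of a fixed degree $k>\nu$, monic and with $h_n(0)=0$, then $h_n\to z^k$ along a subsequence.
\end{lemma}

\begin{proof}
By (A) we have $p_n'/(np_n)\to1/z$ in $U$, so the critical points of the $p_n$ do not accumulate in $U$. By (A) and the maximum principle, Proposition \ref{SUB} applies to $n^{-1}\log|p_n|$. Any limit equals $\log|z|$ on $U$. It is therefore nonpositive in the open unit disc and negative somewhere in it, hence negative throughout that disc. So
\begin{equation}\label{inside}
\limsup_n\ \max_{|z|\leq r}|p_n(z)|^{1/n}<1\qquad(r<1).
\end{equation}

Suppose that one of the first two assertions fails. Then one of the following holds along a subsequence.
\begin{itemize}
\item[-] There are $b_n$ such that $h_n=p_n-b_n$ has $o(n)$ simple zeros.
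\item[-] There are $h_n$ and $b_n$ as in Lemma \ref{NORM}, with $\deg h_n\to\infty$.
\end{itemize}
Put $k=\deg h_n$ and $G_n=\gcd(p_n-b_n,p_n')$. In both cases $k\to\infty$ and \eqref{compare} holds. In both cases, too, the number of zeros of $h_n$ in any set is at most $o(k)$ plus twice the number of zeros of $G_n$ in that set.

We may assume that $|b_n|^{1/n}\to\ell\in[0,\infty]$. If $\ell=\infty$, then the zeros of $G_n$ leave every bounded set. Hence $\deg G_n\leq\nu$ and $k\leq2\nu+o(k)$, which is absurd. So $\ell<\infty$.

By \eqref{compare}, the functions $v_n=k^{-1}\log|h_n|$ are locally uniformly bounded above, and they tend to $\log|z|$ on $U\cap\{|z|>\ell\}$. Let $v$ be a limit as in Proposition \ref{SUB}. Then $v$ is harmonic in every disc in which $G_n$ has boundedly many zeros, because the mass of the Laplacian of $v_n$ in such a disc tends to $0$.

Suppose that $\ell\geq1$. The zeros of $G_n$ do not accumulate in $U$, nor, by \eqref{inside}, in the open unit disc. So $v$ is harmonic in $\C\setminus E$. It equals $\log|z|$ for large $|z|$, hence on the connected set $\C\setminus(E\cup\{0\})$. This contradicts its harmonicity at $0$.

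Suppose that $\ell<1$. By (C), $v$ is harmonic in a disc $\Delta\subset\{|z|>\ell\}$ centred at $1$. It equals $\log|z|$ on the nonempty open set $\Delta\cap U$, hence on $\Delta$. Proposition \ref{SUB} and \eqref{compare} now give $\limsup|p_n(z)|^{1/n}\leq|z|$ for every $z\in\Delta$. This contradicts (B).

For the last assertion, normalize $h_n$ as in Lemma \ref{NORM} instead. Since $h_n\mid G_n$ and $k>\nu$, we again have $\ell<\infty$. By \eqref{compare}, a subsequence of $h_n$ converges to a polynomial $h$ with $|h(z)|=|z|^k+O(1)$ as $z\to\infty$. This forces $h=\alpha z^k+\beta$ with $\alpha\neq0$, and the assertion follows.
\end{proof}

To any power series $A=\sum a_jt^j$ we attach the rescaled Appell polynomials
\begin{equation}\label{scaled}
p_n(z)=n^{-n}P_n(nz)=\sum_{j=0}^na_j\,\frac{n(n-1)\cdots(n-j+1)}{n^j}\,z^{n-j}.
\end{equation}
The polynomial attached in this way to $(1-t)A$ is $p_n-p_n'/n$.

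\begin{lemma}\label{SAD}
Let $\Omega$ be a finite, possibly empty, set of points of modulus $1$ in the disc $|t|<R$. Let $A_n$ be meromorphic in this disc with all poles in $\Omega$, and suppose that $A_n\to A$ locally uniformly off $\Omega$. Let $p_n$ be the $n$-th polynomial attached to $A_n$, and put
$$\rho_{\omega,n}(z)=-\frac{n!}{n^n}\Res_{t=\omega}A_n(t)e^{nzt}t^{-n-1}.$$
If $|z_0|>1/R$ and $1/z_0\notin\Omega$, then uniformly in a neighbourhood of $z_0$,
$$p_n(z)=z^n\big(A(1/z)+o(1)\big)+
\begin{cases}0&\text{if }|z_0|\geq1,\\
\sum_{\omega\in\Omega}\rho_{\omega,n}(z)&\text{if }|z_0|<1.\end{cases}$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the unit circle. If $|z_0|=1$, indent it slightly inwards at the points $z_0\omega$, which differ from $1$. In either case $|e^{\tau-1}/\tau|<1$ on $\Gamma\setminus\{1\}$. Now $p_n(z)$ is $n!/n^n$ times the residue of $A_n(t)e^{nzt}t^{-n-1}$ at $0$. Integrating over $z^{-1}\Gamma$, we see that for $z$ near $z_0$ it is the sum of the stated residue terms and
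\begin{equation}\label{kernel}
z^n\int_\Gamma A_n(\tau/z)\,d\kappa_n(\tau),\qquad
d\kappa_n=\frac{n!}{2\pi i\,n^n}\,e^{n\tau}\tau^{-n-1}d\tau .
\end{equation}
The measure $\kappa_n$ has total mass $1$. For $\tau=e^{i\theta}$ we have $|e^{\tau-1}/\tau|=e^{\cos\theta-1}$. So by Stirling's formula the total variation of $\kappa_n$ is bounded, and its variation outside any neighbourhood of $1$ tends to $0$. Hence the integral tends to $A(1/z)$.
\end{proof}

Inner factors of bounded degree are handled by comparing coefficients.

\begin{lemma}\label{FIX}
Let $A$ be as in Theorem \ref{APP}, with $A'(0)=0$, and fix $k\geq2$. If $P_n$ has an inner factor of degree $k$ for infinitely many $n$, then $A$ is a series in $t^k$, and every such factor is a linear function of $x^k$.
\end{lemma}

\begin{proof}
We work in $\C[[w]]$, and error terms refer to each coefficient separately. Put $f_n(w)=w^np_n(1/w)$, $\Lambda=\log A(w)$ and $\vartheta=w\,d/dw$. By \eqref{scaled}, $f_n=A-w^2A''/(2n)+O(n^{-2})$, so
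\begin{equation}\label{first}
n\log f_n=n\Lambda-\tfrac12\big((\vartheta\Lambda)^2+\vartheta^2\Lambda-\vartheta\Lambda\big)+o(1).
\end{equation}

Let $p_n=g_n\circ h_n$, with $g_n$ and $h_n$ monic, $\deg h_n=k$ and $h_n(0)=0$. Write $w^kh_n(1/w)=1+\eta_n(w)$, so that $\deg\eta_n<k$ and $\eta_n(0)=0$. For some series $\gamma_n$ without constant term,
\begin{equation}\label{logdec}
\log f_n=\frac nk\log(1+\eta_n)+\gamma_n\Big(\frac{w^k}{1+\eta_n}\Big).
\end{equation}
Let $\varphi$ be the sum of the terms of $\Lambda$ of degree less than $k$, and let $\psi=\Lambda-\varphi$. Reducing \eqref{logdec} modulo $w^k$ gives $\eta_n=k\varphi/n+O(n^{-2})$. It follows, one coefficient at a time, that $\gamma_n(w^k)\to\psi$. In particular $\psi$ is a series in $w^k$. Expanding \eqref{logdec}, we obtain
\begin{equation}\label{second}
n\log f_n=\frac{n^2}{k}\eta_n+n\gamma_n(w^k)-\frac k2\varphi^2-\varphi\,\vartheta\psi+o(1).
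\end{equation}

Compare the coefficients of $w^j$ in \eqref{first} and \eqref{second}, where $j>2k$ and $k\nmid j$. Only $-\vartheta\varphi\,\vartheta\psi$ contributes to the first, and only $-\varphi\,\vartheta\psi$ to the second. The series $(\vartheta\varphi-\varphi)\,\vartheta\psi$ has no terms with $k\mid j$, so it is a polynomial.

On the other hand, $\vartheta\psi=wA'/A-\vartheta\varphi$ is meromorphic in $|w|<R$ and has a pole $t_0\neq0$. As it is a series in $w^k$, it has a pole at $\zeta t_0$ whenever $\zeta^k=1$. So $\vartheta\varphi-\varphi$, which has degree less than $k$, has $k$ zeros and vanishes identically. Thus $\varphi$ is a multiple of $w$, and $A'(0)=0$ gives $\varphi=0$. Hence $A$ is a series in $t^k$. Then $f_n\equiv1\pmod{w^k}$ for every $n$, and \eqref{logdec} gives $\eta_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{APP}]
Replacing $A(t)$ by $e^{-at}A(t)$, or by $A(\omega t)$ with $\omega\neq0$, changes $P_n$ only by linear substitutions. So we may assume $a=0$ and rescale $t$. Note that $\sigma(Q_n)\geq\sigma(P_n)/d_0$. By Lemma \ref{FIX}, it suffices to bound the degrees of the inner factors in nontrivial decompositions of $p_n$, and to prove i) and ii) for $p_n$.

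\underline{Suppose that $A$ has a pole.} After rescaling $t$ and decreasing $R$, we may assume that $R>1$, that the set $\Omega$ of poles lies on the unit circle, and that $1\in\Omega$. We check the hypotheses of Lemma \ref{CRIT}.

Let $E$ consist of the reciprocals of the zeros and poles of $A$ in $|t|\leq1$. Lemma \ref{SAD} gives the first part of (A). On a large circle it gives $|p_n/z^n-1|<1$. So all zeros of $p_n$, and hence of $p_n'$, lie inside that circle, and we can take $\nu=0$.

If the pole $\omega$ has order $m_\omega$, then computing the residue gives
$$\rho_{\omega,n}(z)=C_{\omega,n}\,e^{n\omega z}\,V_{\omega,n}(z).$$
Here $|C_{\omega,n}|^{1/n}\to1/e$, and the $V_{\omega,n}$ are polynomials of bounded degree tending to $(z-1/\omega)^{m_\omega-1}$. For real $z\in(1/R,1)$, the number $e^{z-1}$ exceeds both $z$ and $e^{\re(\omega z)-1}$ for $\omega\neq1$. So $|p_n(z)|^{1/n}\to e^{z-1}>z$, which is (B).

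For (C), write $V_n=V_{1,n}$ and consider the operator
$$L_nf=\frac{V_n}{n}f'-\Big(V_n+\frac{V_n'}{n}\Big)f,$$
which annihilates $\rho_{1,n}$. Let $\limsup|b_n|^{1/n}<1$, and let $\Delta$ be a small closed disc centred at $1$. Near $\Delta$, the number $b_n$ and the functions $\rho_{\omega,n}$ with $\omega\neq1$ are $o(z^n)$. So near each point of $\partial\Delta$ we have
$$p_n-b_n=z^n\big(A(1/z)+o(1)\big)+\epsilon\rho_{1,n}$$
with a fixed $\epsilon\in\{0,1\}$. Consequently
$$z^{-n}L_n(p_n-b_n)\longrightarrow(z-1)^{m_1-1}(1/z-1)A(1/z)$$
uniformly on $\partial\Delta$. Both sides are holomorphic on $\Delta$, so the convergence is uniform on $\Delta$. The limit does not vanish at $1$. Since $\gcd(p_n-b_n,p_n')$ divides $L_n(p_n-b_n)$, this proves (C), and Lemma \ref{CRIT} finishes this case.

\underline{Suppose that $A$ has no pole.} Then $p_n=z^n(A(1/z)+o(1))$ locally uniformly in $|z|>1/R$. Let $|b_n|^{1/n}\to\ell$. We claim the following for large $n$.
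\begin{itemize}
\item[a)] If $\ell>1/R$, then $\gcd(p_n-b_n,p_n')$ has bounded degree.
\item[b)] If $\ell\leq1/R$ and $t_0$ is a zero of $A$ of order $m$, then $p_n-b_n$ has exactly $m$ zeros in a small disc about $1/t_0$, and they are simple.
\end{itemize}
For a), choose $r\in(1/R,\ell)$ with $A(1/z)\neq0$ on $|z|=r$. Then $|p_n|<|b_n|$ in $|z|\leq r$. On $|z|=r$ we have $p_n'=nz^{n-1}(A(1/z)+o(1))$, so by the argument principle only boundedly many zeros of $p_n'$ lie outside this circle.

For b), put $H_n(w)=w^n(p_n(1/w)-b_n)$. Near $t_0$ the term $b_nw^n$ is exponentially small, so $H_n\to A$ and $H_n$ has exactly $m$ zeros there. Substitute $\tau=e^{iu/\sqrt n}$ in \eqref{kernel}. By dominated convergence,
$$n^{m/2}H_n\big(t_0(1+\xi/\sqrt n)\big)\longrightarrow C\int_{-\infty}^{\infty}(\xi+iu)^me^{-u^2/2}\,du$$
locally uniformly in $\xi$, with $C\neq0$. The limit is a multiple of the $m$-th Hermite polynomial, which has $m$ distinct zeros. By Hurwitz's theorem the $m$ zeros of $H_n$ are distinct.

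Claims a) and b) imply ii). Finally, suppose that there are $h_n$ and $b_n$ as in Lemma \ref{NORM} with $k=\deg h_n\to\infty$. By a), $\ell\leq1/R$. Let $t_0$ be a zero of $A$ and $\Delta$ a small disc about $1/t_0$. By \eqref{compare}, there is $\ell'>\ell$ with $|h_n|\geq\ell'^{\,k}$ on $\partial\Delta$. But $p_n$ has a zero in $\Delta$, and there $|h_n|\leq4|b_n|^{k/n}<\ell'^{\,k}$. So $h_n$ has a zero in $\Delta$. It is a multiple zero of $p_n-b_n$, contradicting b).
\end{proof}

We now show that the theorem can fail for $A=e^\phi$ with $\phi$ entire. Start with a polynomial $\phi$ vanishing at $0$ and a number $\delta>0$, and let $n=2k$ be large. By Lemma \ref{SAD} and the maximum principle, $f_n(w)=w^np_n(1/w)$ tends to $A(w)$ on $|w|\leq1/\delta$. So $\sqrt{f_n}$ is holomorphic and bounded there. Let $s$ be its Taylor polynomial of degree $k$. Then $s^2-f_n$ has terms only in degrees $k<j\leq n$, with coefficients $O(n\delta^j)$.

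The fraction in \eqref{scaled} is at least $e^{-j}$. Hence we can turn $f_n$ into $s^2$ by adding to $A$ a polynomial $W$ with terms in these degrees and coefficients $O(n(e\delta)^j)$. Modulo $t^{n+1}$, the same is achieved by adding to $\phi$ the Taylor polynomial of degree $n$ of $W/A$. For large $n$ this correction is as small as we like on $|t|\leq1/(4\delta)$. Begin with $\phi=t^2+t^3$ and repeat, with $\delta\to0$ and each $k$ larger than the preceding $n$. In the limit $\phi$ is entire and $d_0=1$, but infinitely many $P_n$ are squares.

\section{Decomposition of generalized Bernoulli polynomials}\label{Sec3}

The value $L(1,\overline\chi)$ can be arbitrarily large or small, so we allow one coefficient of the generating function to be completely arbitrary.

\begin{proposition}\label{UNI}
There are absolute constants $n_0$ and $c>0$ with the following property. Let $A=\sum a_jt^j$ be an even series with $a_0\neq0$ and $|a_j-1|\leq2^{-j}$ for all even $j\geq2$. Then for $n\geq n_0$ we have $\sigma(P_n)\geq cn$, and every nontrivial decomposition of $P_n$ has inner factor of degree $2$.
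\end{proposition}

\begin{proof}
Suppose not. Then for infinitely many $n$ there is such a series $A_n$ whose $n$-th polynomial $p_n$ is a counterexample. That is, either $\sigma(p_n)=o(n)$, or each $p_n$ has an inner factor $h_n$ of degree $k$ with $3\leq k\leq n/2$. We take $h_n$ monic with $h_n(0)=0$.

Put $\lambda_n=A_n(0)$ and $p_n=\lambda_nz^n+q_n$. Then
$$\frac{n^n}{n!}q_n(z)=\sum_{i<n}a_{n-i}\frac{(nz)^i}{i!}.$$
Compare this with the sum of $(nz)^i/i!$ over all $i\equiv n\pmod2$. For any $s\in[1,2]$, the coefficients of $(nz)^i/i!$ differ by at most $s^{i-n}$. Thus
\begin{equation}\label{cosh}
q_n(z)=\frac{n!}{n^n}\left(\frac{e^{nz}+(-1)^ne^{-nz}}{2}+O\big(s^{-n}e^{sn|z|}\big)\right).
\end{equation}
Let $0<|z_0|<1$. For $s$ slightly larger than $1$ we have $e^{s|z_0|}/s<e^{|z_0|}$. Hence \eqref{cosh} and Cauchy's estimate give the following, with some $\theta=\theta(z_0)<e^{|z_0|-1}$.
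\begin{itemize}
\item[a)] If $z_0$ is positive, then $|q_n(z_0)|^{1/n}\to e^{z_0-1}$, and $q_n-q_n'/n=O(\theta^n)$ near $z_0$.
\item[b)] If $z_0$ is not real, then $q_n=O(\theta^n)$ near $z_0$.
\end{itemize}
Let $N_n=\max(1,|\lambda_n|)$. We may assume that $N_n^{1/n}\to M\in[1,\infty]$.

\underline{Suppose that $M<\infty$.} The function $e^{x-1}/x$ decreases from $\infty$ to $1$ on $(0,1]$. Let $r\in(0,1]$ be the point where it equals $M$. By a),
\begin{equation}\label{real}
|p_n(z)|^{1/n}\to e^{z-1}>Mz\qquad(0<z<r).
\end{equation}
We claim that Lemma \ref{CRIT} applies, with $\nu=2$, to the polynomials $p_n(rz)/(N_nr^n)$. Condition (B) is \eqref{real}.

First let $M=1$, so that $r=1$. The functions $A_n-\lambda_n-t^2/(1-t^2)$ are holomorphic and locally uniformly bounded in $|t|<2$. So we may assume that $A_n/N_n\to A$ locally uniformly in this disc, off $\pm1$. The limit $A$ vanishes to order at most $2$ at $0$, because $|a_2|\geq3/4$. Lemma \ref{SAD} gives the first part of (A). On a large circle it gives $p_n'=nN_nz^{n-1}(A(1/z)+o(1))$, so at most two zeros of $p_n'$ lie outside that circle.

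Now apply Lemma \ref{SAD} to $(1-t)A_n/N_n$, with $\Omega=\{-1\}$. If $\limsup|b_n|^{1/n}<1$, it shows that
$$\frac{p_n-b_n-p_n'/n}{N_nz^n}\longrightarrow(1-1/z)A(1/z)$$
uniformly near $z=1$. The limit is not identically zero, so (C) follows from Hurwitz's theorem.

Next let $M>1$, so that $r<1$. By \eqref{cosh} with $s=1$, we have $q_n=o(\lambda_nz^n)$ on each circle $|z|=r'$ with $r<r'<1$. By the maximum principle the same holds for $|z|\geq r'$. By b) it also holds near each point of $|z|=r$ other than $\pm r$. This gives (A), with $E=\{\pm1\}$. If $\limsup|b_n|^{1/n}<Mr$, then by a),
$$p_n-b_n-p_n'/n=\lambda_nz^n\big(1-1/z+o(1)\big)\neq0$$
near $z=r$. This gives (C), and the claim is proved.

By Lemma \ref{CRIT} we cannot have $\sigma(p_n)=o(n)$. By the same lemma we may assume that $k\geq3$ is fixed and that $h_n\to z^k$. Fix $z_1\in(0,r)$. There are points $z_n'\to e^{2\pi i/k}z_1$ with $h_n(z_n')=h_n(z_1)$, and hence $p_n(z_n')=p_n(z_1)$. But b) gives $\limsup|p_n(z_n')|^{1/n}<e^{z_1-1}$, contradicting \eqref{real}.

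\underline{Suppose that $M=\infty$.} We first exclude the inner factor $h_n$. Put $\varepsilon=n/|\lambda_n|$. On $|w|\leq1$ we have $w^np_n(1/w)/\lambda_n=1+O(\varepsilon)$. The polynomial $w^kh_n(1/w)$ agrees modulo $w^k$ with the $(k/n)$-th power of this function. So all coefficients of $h_n$ but the leading one are $O(\varepsilon)$.

Let $z_1=1/9$. Since $k\geq3$, there is a $k$-th root of unity $\zeta$ with $|\re\zeta|\leq1/2$. Write $h_n(z)=z^k(1+\eta(z))$. At $z_1$ and on the disc $|z-\zeta z_1|\leq z_1/n$ we have $\eta=O(9^k\varepsilon)$, which decays faster than any exponential in $n$. So the map
$$z\longmapsto\zeta z_1\left(\frac{1+\eta(z_1)}{1+\eta(z)}\right)^{1/k}$$
has a fixed point $z_2=\zeta z_1(1+O(9^k\varepsilon))$ in this disc. Then $h_n(z_2)=h_n(z_1)$, so $p_n(z_2)=p_n(z_1)$. As $\zeta^n=1$ and $k\leq n/2$, we get
$$q_n(z_1)-q_n(z_2)=\lambda_n(z_2^n-z_1^n)=O(n^29^{k-n})=O(n^23^{-n}).$$
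But \eqref{cosh} with $s=2$ gives $|q_n(z_1)-q_n(z_2)|^{1/n}\to e^{-8/9}>1/3$, a contradiction.

It remains to show that $G_n=\gcd(p_n-b_n,p_n')$ has degree $o(n)$ for any $b_n$, since then $\sigma(p_n)=n-o(n)$. Fix $\rho\in(0,1/3)$. For large $n$ all zeros of $p_n$ lie in $|z|\leq\rho$, and hence so do those of $p_n'$ and $G_n$. The polynomial $G_n$ divides
$$\Psi=p_n-b_n-zp_n'/n=q_n-zq_n'/n-b_n.$$
The coefficients of $\Psi$ in positive degree have modulus at most $2$, and that of $z$ or that of $z^2$ has modulus at least $e^{-n}$. Therefore
$$\left(\frac{1-\rho}{2\rho}\right)^{\deg G_n}\leq\frac{\max_{|z|=1}|\Psi|}{\max_{|z|=\rho}|\Psi|}
\leq\frac{|\Psi(0)|+2n}{\max(|\Psi(0)|,\rho^2e^{-n})}\leq1+\frac{2ne^n}{\rho^2}.$$
Since $\rho$ can be taken arbitrarily small, $\deg G_n=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CHI}]
Let $\delta=1$ if $\chi$ is even and $\delta=0$ if $\chi$ is odd, and let $\tau(\chi)\neq0$ be the Gauss sum. Put $\Phi(t)=\sum_{j=1}^q\chi(j)e^{jt}/(e^{qt}-1)$. Its classical partial fraction expansion is
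$$\Phi\Big(\frac{2\pi it}{q}\Big)=\frac{\tau(\chi)}{2\pi i}\sum_{m\geq1}\overline\chi(m)\Big(\frac1{t-m}+\frac{\chi(-1)}{t+m}\Big)=-\frac{\tau(\chi)}{\pi i}\,t^\delta A(t),$$
where
$$A(t)=\sum_{j\ {\rm even}}L(j+1+\delta,\overline\chi)\,t^j.$$
So $B_{n,\chi}(x)$ is a nonzero constant times $P_{n-1-\delta}(2\pi ix/q)$, where $(P_n)$ is the Appell sequence of $A$. We have $L(1+\delta,\overline\chi)\neq0$, and $|L(s,\overline\chi)-1|\leq\zeta(s)-1\leq2^{1-s}$ for $s\geq3$. Hence Proposition \ref{UNI} applies. The second highest coefficient of $B_{n,\chi}$ vanishes, so a quadratic inner factor must be a linear function of $x^2$. The theorem follows after adjusting $n_0$ and $c$.
\end{proof}

\section{Application of the theorem of Vojta}\label{Sec4}

The {\it monodromy group} of $Q\in\C[X]$ is the Galois group of $Q(X)-T$ over $\C(T)$. We need the following consequence of M\"uller's classification \cite{M95}, which depends on the classification of finite simple groups.

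\begin{theorem}\label{MUL}
The monodromy group of an indecomposable polynomial of degree $N>31$ is alternating or symmetric, or else $N$ is prime and the group is cyclic or dihedral.
\end{theorem}

In the last two cases a nontrivial element fixes at most one point, so $\sigma(Q)\leq1$. The next result is \cite[Corollary 0.3]{V92}. For $D=1$ it is Faltings' theorem.

\begin{theorem}\label{VOJ}
Let $C$ be a smooth projective geometrically irreducible curve of genus $\gamma$ over a number field $K$, and let $x\in K(C)$ be nonconstant. If $\gamma-1>(D-1)\deg x$, then there are only finitely many points $\mathfrak p\in C(\overline K)$ with $[K(\mathfrak p):K]\leq D$ and $K(x(\mathfrak p))=K(\mathfrak p)$.
\end{theorem}

We write $\gamma(M)$ for the genus of a function field $M$.

\begin{lemma}\label{GEN}
Let $Q$ be indecomposable of degree $N>31$, with $s=\sigma(Q)\geq5$, and let $Q(X)=T$. Let $L\neq\C(T)$ be a finite extension of $\C(T)$ with $X\notin L$. Then every finite extension $M$ of $L(X)$ satisfies
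\begin{equation}\label{genus}
2\gamma(M)-2\geq\Big(\frac s2-2\Big)[M:\C(X)].
\end{equation}
\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula, \eqref{genus} passes from a field to its finite extensions. So it suffices to find a field $M_0$ with $\C(X)\subset M_0\subset L(X)$ for which the total ramification $\sum(e-1)$ over $\C(X)$ is at least $s[M_0:\C(X)]/2$. We also use the following consequence of that formula: an extension of $\C(T)$ of degree $m$ has total ramification at least $m-1$ over the finite values of $T$.

Suppose first that $[L(X):L]=N$. Take $M_0=L(X)$, and put $m=[L:\C(T)]=[M_0:\C(X)]\geq2$. Let $\xi$ be a simple zero of $Q-b$. A place of $L$ over $T=b$ with ramification index $e$ gives a place of $M_0$ over $X=\xi$ with the same index. For each $b$ there are at least $s$ choices of $\xi$, so the total ramification is at least $s(m-1)\geq sm/2$.

Now suppose that $[L(X):L]=j+1$ with $1\leq j\leq N-2$. The conjugates of $X$ over $L$ other than $X$ form a set of $j$ roots of $Q-T$. Their elementary symmetric functions lie in $L(X)$. Let $M_0$ be the field they generate over $\C(X)$. By Theorem \ref{MUL}, the monodromy group contains the alternating group. So $M_0/\C(X)$ corresponds to the transitive action of the stabilizer of $X$ on the $j$-subsets of the other $N-1$ roots, and has degree $\binom{N-1}{j}$. Passing to complements, we may assume $j\leq(N-1)/2$.

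The {\it index} of a permutation $\pi$ is the number of points minus the number of cycles. Equivalently, it is the rank of $\pi-1$ on the permutation module. For $b\in\C$, let $\pi_b$ generate an inertia group over $T=b$. Delete one of its fixed points, and let $I_i(b)$ be its index on the $i$-subsets of the remaining $N-1$ roots. Over each simple zero of $Q-b$, the total ramification of $M_0$ is $I_j(b)$.

Since $j\leq(N-1)/2$, the permutation module on $(j-1)$-subsets embeds in that on $j$-subsets \cite{G66}. Hence $I_{j-1}(b)\leq I_j(b)$. The index of $\pi_b$ on the $j$-subsets of all $N$ roots is $I_j(b)+I_{j-1}(b)$. The monodromy group is transitive on these subsets, which therefore correspond to an extension of $\C(T)$ of degree $\binom Nj$. Thus
$$2\sum_bI_j(b)\geq\binom Nj-1\geq\binom{N-1}{j}.$$
So the total ramification of $M_0$ over $\C(X)$ is at least $s\binom{N-1}{j}/2$.
\end{proof}

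\begin{proof}[Proof of Theorem \ref{THM}]
The conditions in \eqref{EQ} are preserved when $K$ is enlarged. So we may assume that all geometrically irreducible components of the curve $F(P(x),y)=0$ are defined over $K$. Since $F$ is absolutely irreducible, $x$ is nonconstant on each of them.

Fix a component, with function field $M=\C(x,y)$. Put $X=(x+a)^d$ and $T=P(x)=Q(X)$. Then $L=\C(T,y)$ is the function field of the curve $F=0$, and $[L:\C(T)]=\deg_YF\geq2$.

If $X\in L$, then $X=u(T,y)$ for a rational function $u$ with $Q(u)=T$. All but finitely many points of the component then satisfy $(x+a)^d=u(P(x),y)$.

If $X\notin L$, then Lemma \ref{GEN} gives
$$\gamma(M)-1\geq\Big(\frac{\sigma(Q)}4-1\Big)[M:\C(X)]>(D-1)[M:\C(x)].$$
All but finitely many solutions on the component are smooth points of it. Each of these gives a point $\mathfrak p$ of the normalization with $K(\mathfrak p)=K(x(\mathfrak p))$ and $[K(\mathfrak p):K]\leq D$. By Theorem \ref{VOJ} there are finitely many such points.
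\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Apply Theorem \ref{THM} to $F=g(Y)-T$. A rational function $u(y)$ with $Q\circ u=g$ has no finite pole, so it is a polynomial. Suppose that there are two such polynomials $u_1\neq u_2$. Then $u_2\notin\C(u_1)$, because the monodromy group of $Q$ is doubly transitive. Lemma \ref{GEN} with $L=\C(u_1)$ and $X=u_2$ then shows that $\C(y)$ has genus at least $2$, which is false. So $u$ is unique, and hence its coefficients lie in $K$.
\end{proof}

\end{document}
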